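\documentclass[12pt]{article}
\usepackage{amssymb, latexsym, amsmath}

\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\newenvironment{proof}{\noindent {\em Proof}}{\hfill $\Box$ \medskip}
\numberwithin{pro}{section} \numberwithin{lem}{section}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\op}{\mathrm{op}}

\begin{document}
\title{Area Dilation and Homotopy of Maps Between Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f:S^n\to S^m$ be a smooth map between unit spheres which
stretches two-dimensional area by a factor less than $2$. We prove
that $f$ is homotopically trivial if $n>m$, and that its degree is
$0$ or $\pm1$ if $n=m$ is even. In the second statement the constant
$2$ is optimal. We also show that the suspensions of the Hopf map do
not minimize the stretching of area.
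\end{abstract}

\section{Introduction}
Let $f:S^n\to S^m$ be a smooth map between unit spheres, $n,m\ge2$,
and let $\lambda_1\ge\lambda_2\ge\cdots$ be the singular values of
$df$. The {\it $2$-dilation} $D(f)=\max\lambda_1\lambda_2$ is the
largest factor by which $f$ stretches area, and $f$ is called
area-decreasing if $D(f)<1$. In \cite{gr1}, Gromov shows that $f$ is
homotopically trivial if $D(f)$ is below a constant depending on $n$
and $m$. In \cite{tw}, Tsui and Wang prove that $D(f)<1$ suffices, by
deforming the graph of $f$ along the mean curvature flow. Their
theorem is extended to other curvature conditions in \cite{ll},
\cite{ss}, \cite{ass} and \cite{ltw}; for the $3$-dilation the
analogous statement is false \cite{gu}. The strongest general
criterion known to us is that of Tsai, Tsui and Wang
\cite[Theorem 1.3 and Section 5]{ttw}: if $n\ge m\ge2$ and
\begin{equation}\label{ttw}
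D(f)<\frac{2n-m-1}{m-1},
\end{equation}
then $f$ is homotopically trivial. When $n-m$ is fixed and
$m\to\infty$, this bound tends to the constant $1$ of \cite{tw}.

For the Lipschitz constant $\max\lambda_1$, the threshold is $2$ in
all dimensions. A map with Lipschitz constant less than $2$ is
homotopically trivial if $n>m$, and has degree $0$ or $\pm1$ if $n=m$;
see Olivier \cite{ol}, Lawson \cite{law} and Gromov
\cite[Chapter 2]{gr3}. In this paper, we prove analogues of these
facts for area. A bound on $D(f)$ gives no bound on $\lambda_1$, so the
classical proofs do not apply.

\vskip 10pt \noindent {\bf Theorem A.} {\it Let $n>m\ge2$. Every
smooth map $f:S^n\to S^m$ with $D(f)<2$ is homotopically trivial.}
\vskip 10pt

This improves (\ref{ttw}) whenever $2n<3m-1$, and thus in every stable
stem for all large $m$. By scaling and passing to the universal cover,
we obtain the following statement. The corresponding hypothesis in
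\cite{tw} is $|k_2|\le k_1$.

\vskip 10pt \noindent {\bf Corollary A.} {\it Let $\Sigma_1$ be a
round sphere of curvature $k_1$, and let $\Sigma_2$ be a compact
manifold of constant curvature $k_2\le 2k_1$ with
$\dim\Sigma_1>\dim\Sigma_2\ge2$. Then every area-decreasing map from
$\Sigma_1$ to $\Sigma_2$ is homotopically trivial.} \vskip 10pt

When the dimensions are equal and even, we obtain the optimal constant.

\vskip 10pt \noindent {\bf Theorem B.} {\it Let $n$ be even. Every
smooth map $f:S^n\to S^n$ with $D(f)<2$ has degree $0$ or $\pm1$. The
infimum of $D(f)$ over maps of degree two equals $2$.} \vskip 10pt

The Hopf map $S^3\to S^2$ and its suspensions have $2$-dilation $4$. By
a result of Guth and Lee, quoted in \cite{gmms}, every map $S^3\to S^2$
with $D(f)<4$ is homotopically trivial. It is natural to expect that
Theorem A holds with $4$ in place of $2$. This is false.

\vskip 10pt \noindent {\bf Theorem C.} {\it For every $m\ge3$ there is
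a homotopically nontrivial smooth map $f:S^{m+1}\to S^m$ with
$D(f)<4$.} \vskip 10pt

We remark on what is left open. For $n=m+1\ge4$ the optimal constant in
Theorem A lies in $[2,4)$, and we do not determine it. We do not know
whether Theorem B holds for odd $n$. Our homotopies are not given by
the mean curvature flow, and we make no claim about that flow beyond
the range (\ref{ttw}).

There are two arguments. For $n\ge m+2$, we convert the bound on area
into a bound on the length of paths in $Spin(m+1)$ by means of
holonomy, and we shorten these paths by the heat flow. Estimating
holonomy by curvature is basic to Gromov's $K$-area \cite{gr2}. The
paths are chosen by a theorem of Borsuk--Ulam type, which plays the
role of the Borsuk--Ulam theorem in the Lipschitz case; its last step
is a computation familiar from the Kahn--Priddy theorem \cite{ad}. For
$n=m+1$ and $n=m$, we follow Gromov \cite{gr1} in regarding $f$ as a
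family of conformally parametrized two-spheres. We lower their energy
using Lamm's functional \cite{la}, and then apply Hersch's center of
mass method \cite{he}.

\section{Preliminaries}
In this section, we fix notation for the spin group and associate with
$f$ a path of connections. Whenever the spin group appears, we assume
$N=m+1\ge7$ and put $k=\lfloor N/2\rfloor$.

Let $G=Spin(N)$ act on $\R^N$ through $SO(N)$, and let $-1$ be the
nontrivial element of the kernel. We identify $\theta\in\R^k$ with the
block diagonal element of $\mathfrak{so}(N)$ that rotates the $j$-th
coordinate plane with speed $\theta_j$. If $\xi\in\mathfrak{so}(N)$ is
conjugate to $\theta$, we set
\[
\|\xi\|=\sum_j|\theta_j|,\qquad |\xi|_\op=\max_j|\theta_j| .
\]
These are half the trace norm and the operator norm. The length of a
path $\gamma$ in $G$ is always $L(\gamma)=\int\|\gamma^{-1}\gamma'\|$.

We recall some standard facts (see \cite[Chapter VII]{hel}). We have
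$\exp\theta=1$ exactly when $\theta/2\pi$ is an integer vector with even
sum, and $\exp(2\pi,0,\dots,0)=-1$. Each $g\in G$ is conjugate to
$\exp\theta(g)$ for a unique $\theta(g)$ in the alcove
\[
\mathcal A=\{\theta_1\ge\cdots\ge\theta_{k-1}\ge|\theta_k|,\quad
\theta_1+\theta_2\le2\pi\},
\]
where $\theta_k\ge0$ is also required if $N$ is odd, and $\theta(g)$ is
continuous in $g$. The element $g$ is regular if $\theta(g)$ is interior
to $\mathcal A$. The nonregular elements form a set of codimension three,
and a path of regular elements can be written as
$h_\sigma\exp(\theta^\sigma)h_\sigma^{-1}$ with $h_\sigma\in G$ and
$\theta^\sigma\in\mathrm{int}\,\mathcal A$ continuous. Finally, let
$\mathcal V$ be the set of $\xi$ conjugate to some $\theta$ with
$|\theta_i|+|\theta_j|<2\pi$ for all $i\ne j$. Then $\exp$ maps
$\mathcal V$ diffeomorphically onto an open subset of $G$.

Define
\[
\mu(g)=\theta_1(g)-\theta_2(g),\qquad
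\ell(g)=\inf\{\|\xi\| : \exp\xi=g,\ |\xi|_\op\ge2\pi\}.
\]
Note that $\mu(g^{-1})=\mu(g)$. If $\mu(g)>0$, then
$\theta(g)-(2\pi,0,\dots,0)$ lies in $\mathcal V$. Hence there is a
continuous map $\zeta:\{\mu>0\}\to\mathcal V$ with
\begin{equation}\label{zeta}
g=-\exp\zeta(g),\qquad \zeta(g^{-1})=-\zeta(g).
\end{equation}

\begin{lem}\label{ell}
For every $g\in G$ we have
$\ell(g)\ge4\pi-\mu(g)+\sum_{j\ge3}|\theta_j(g)|$.
\end{lem}

\begin{proof}.
Let $\theta=\theta(g)$, $\exp\xi=g$ and $|\xi|_\op\ge2\pi$. Then $\xi$ is
conjugate to $\theta+2\pi\nu'$, where $\nu'\in\Z^k$ has even sum. Move a
coordinate of modulus at least $2\pi$ by $2\pi$ toward zero. This gives
$\|\xi\|=2\pi+\|\theta+2\pi\nu\|$, where $\nu\in\Z^k$ has odd sum. In
particular $\nu_i\ne0$ for some $i$, and we take the smallest such $i$.
Then $|\theta_i+2\pi\nu_i|\ge2\pi-|\theta_i|$. For $j\ge2$ we have
$|\theta_j|\le\pi$, and so $|\theta_j+2\pi\nu_j|\ge|\theta_j|$ for all
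$j\neq i$. Therefore
\[
\|\xi\|\ge4\pi-2|\theta_i|+\sum_j|\theta_j|
\ge 4\pi-\theta_1+\sum_{j\ge2}|\theta_j| .
\]
\end{proof}

Next we regard $f$ as a column vector, and define metric connections on
$S^n\times\R^N$ by
\[
\nabla^\tau=d+\tau\omega,\qquad \omega=f\,df^T-df\,f^T,\qquad 0\le\tau\le1 .
\]
We have $\nabla^\tau f=(1-\tau)df$, $d\omega=2\,df\wedge df^T$ and
$\omega\wedge\omega=-df\wedge df^T$. Thus the curvature is
$R^\tau=\tau(2-\tau)\,df\wedge df^T$. The matrix $R^\tau(X,Y)$ has rank
at most two, and
\begin{equation}\label{curv}
\|R^\tau(X,Y)\|=\tau(2-\tau)\,|df(X)\wedge df(Y)|\le D(f)\,|X\wedge Y| .
\end{equation}

Fix $o\in S^n$ and put $e=f(o)$. Let $S^{n-1}$ be the unit sphere of
$\R^n=o^\perp$, and let $c(v,s)=(\cos s)\, o+(\sin s)\,v$ for
$v\in S^{n-1}$. Denote by $\Psi_\tau(v,s)\in G$ the parallel transport of
$\nabla^\tau$ along $c(v,\cdot)$ from $0$ to $s$, lifted continuously so
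that $\Psi_\tau(v,0)=1$. Then
\begin{equation}\label{ends}
\Psi_0(v,s)=1,\qquad \Psi_1(v,s)\,e=f(c(v,s)).
\end{equation}
We write $\Psi_\tau(v)=\Psi_\tau(v,\pi)$. The holonomy of the great
circle through $o$ in the direction $v$ is
\[
g(\tau,v)=\Psi_\tau(v)^{-1}\Psi_\tau(-v),\qquad g(\tau,-v)=g(\tau,v)^{-1}.
\]
The curves $c(v,\cdot)$ on $[0,\pi]$ have common endpoints. The formula
for the variation of parallel transport and (\ref{curv}) give, for a unit
vector $w$ tangent to $S^{n-1}$,
\begin{equation}\label{lip}
\|\Psi_\tau^{-1}\partial_w\Psi_\tau\|
\le\int_0^\pi\|R^\tau(\partial_sc,\partial_wc)\|\,ds
\le D(f)\int_0^\pi\sin s\,ds=2D(f).
\end{equation}

\section{Two gradient flows}
In this section, we study the two flows which produce our homotopies.
The first is the harmonic map heat flow for paths $\gamma:[0,1]\to G$
with fixed endpoints. We use the bi-invariant metric given by the
Euclidean norm $|\cdot|$ of matrices, and a prime denotes $\partial_s$.
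With $A=\gamma'\gamma^{-1}$, the flow is $(\partial_t\gamma)\gamma^{-1}=A'$,
and it implies
\begin{equation}\label{evoA}
\partial_tA=A''+[A',A],\qquad A'=0\ \text{ at } s=0,1.
\end{equation}
By the maximum principle, $|A|$ is bounded by its initial maximum.
Therefore a smooth path which is constant near its ends has a smooth
solution for all time, depending continuously on the path.

\begin{pro}\label{heat}
Let $\gamma_p$ be smooth paths from $1$ to $g_p$, constant near their
ends, and let $e_p$ be unit vectors with $g_pe_p=e_p$. Suppose they depend
continuously on $p$ in a compact metric space, the paths in the
$C^\infty$ topology, and suppose
\[
L(\gamma_p)<\ell(g_p)\quad\text{for all } p.
\]
Then along the heat flow $\gamma_p(s,t)e_p\to e_p$ as $t\to\infty$,
uniformly in $s$ and $p$. If $\gamma_p(s)e_p=e_p$ for all $s$, this is
preserved by the flow.
\end{pro}

\begin{proof}.
Constants below are independent of $p$. If $\varphi$ is a smooth
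$\mathrm{Ad}$-invariant function on $\mathfrak{so}(N)$, then
$d\varphi_A([A',A])=0$, and (\ref{evoA}) gives
\[
\frac{d}{dt}\int_0^1\varphi(A)\,ds=-\int_0^1\nabla^2\varphi_A(A',A')\,ds .
\]
Radial mollifications of $\|\cdot\|$ are convex and invariant, so $L$ is
nonincreasing. The choice $\varphi=|\cdot|^2$ gives
\begin{equation}\label{diss}
\int_0^\infty\!\!\int_0^1|A'|^2\,ds\,dt\le C .
\end{equation}

We claim there is $\delta>0$ such that $|A(0,t)|_\op\le2\pi-\delta$
whenever $\int_0^1|A'|^2ds\le\delta^2$. If not, there is a sequence
$(p_i,t_i)$ with $p_i\to p$ along which $A$ converges uniformly to a
constant $\xi$ with $|\xi|_\op\ge2\pi$. Then $\exp\xi=g_p$ and
$\|\xi\|\le L(\gamma_p)<\ell(g_p)$, which is impossible.

Set $y=\gamma_pe_p-e_p$. Since $y'=A\gamma_pe_p$ and
$\partial_ty=A'\gamma_pe_p$, we have the linear equation
\[
\partial_ty=y''-Ay',\qquad y=0\ \text{ at } s=0,1.
\]
Hence
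\[
\frac12\frac{d}{dt}\int|y|^2=-\int|y'|^2-\int\langle Ay',y\rangle .
\]
The right hand side is always at most $C\int|y|^2$, which proves the last
assertion.

Consider a time at which $\int|A'|^2\le(\delta/4)^2$, and put
$\xi=A(0,t)$, so that $|A-\xi|_\op\le\delta/4$. Let $\bar y$ be the mean of
$y$. Wirtinger's inequalities give $\|y-\bar y\|_2\le\|y'\|_2/2\pi$ and
$\|y\|_2\le\|y'\|_2/\pi$. As $\int y'=0$,
\[
\Big|\int\langle Ay',y\rangle\Big|
\le\Big|\int\langle\xi y',y-\bar y\rangle\Big|
+\frac\delta4\|y'\|_2\|y\|_2
\le\Big(1-\frac{\delta}{4\pi}\Big)\|y'\|_2^2 .
\]
At such times $\frac{d}{dt}\|y\|_2^2\le-\frac{\pi\delta}{2}\|y\|_2^2$. By
(\ref{diss}), the remaining times have bounded total measure. Thus
$\|y\|_2$ decays exponentially. Since $|y'|\le C$, $y$ tends to zero
uniformly.
\end{proof}

The second flow acts on the Hilbert manifold
$\mathcal H=W^{2,2}(S^2,S^m)$, where now $m\ge2$ is arbitrary. Let
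\[
E(u)=\frac12\int_{S^2}|du|^2,\qquad
E_\epsilon(u)=E(u)+\frac\epsilon2\int_{S^2}|\Delta u|^2 .
\]
We use two results of Lamm \cite{la} (see also \cite{br}). First,
$E_\epsilon$ satisfies the Palais--Smale condition for $\epsilon>0$, and
its critical points are smooth. Second, the energy identity holds when
the target is a round sphere: if $u_i$ is critical for $E_{\epsilon_i}$,
$\epsilon_i\to0$ and $E_{\epsilon_i}(u_i)$ is bounded, then a subsequence
of $E_{\epsilon_i}(u_i)$ converges to a finite sum of energies of harmonic
maps $S^2\to S^m$. By Calabi \cite{ca} and Barbosa \cite{ba}, the energy
of such a harmonic map is an integer multiple of $4\pi$.

\begin{pro}\label{lamm}
Let $K\subset\mathcal H$ be a compact set on which $E<8\pi$, and let
$\delta>0$. There is a homotopy of the identity of $\mathcal H$ which
commutes with the action of $O(3)$ on $S^2$, fixes the constant maps, and
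carries $K$ into $\{E\le4\pi+\delta\}$.
\end{pro}

\begin{proof}.
We may assume $\delta<\pi$ and $E\le8\pi-2\delta$ on $K$. For small
$\epsilon$ we have $E_\epsilon\le8\pi-\delta$ on $K$. By the results just
quoted, for small $\epsilon$ the functional $E_\epsilon$ also has no
critical value in $[4\pi+\delta,8\pi-\delta]$. Fix such an $\epsilon$. By
the Palais--Smale condition, the negative gradient flow of $E_\epsilon$
carries $K$ into $\{E_\epsilon\le4\pi+\delta\}$ in finite time. This flow
fixes the constants. It is equivariant because $O(3)$ acts isometrically
on $\mathcal H$ and preserves $E_\epsilon$.
\end{proof}

\section{Choosing the great circles}
In this section, we find a great circle for each connection in such a
way that the two largest rotation angles of the holonomy nearly coincide.
By Lemma \ref{ell}, $\ell$ is then at least almost $4\pi$. No assumption
on $D(f)$ is needed here.

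\begin{pro}\label{bu}
Suppose $n\ge m+2$ and $\delta>0$. There is a path
$(\tau_\sigma,v_\sigma)$, $0\le\sigma\le1$, in $[0,1]\times S^{n-1}$ with
$\tau_0=0$, $\tau_1=1$ and $\mu(g(\tau_\sigma,v_\sigma))<\delta$ for all
$\sigma$.
\end{pro}

\begin{proof}.
The function $\mu\circ g$ descends to $[0,1]\times\R P^{n-1}$, where we
denote it by $\mu$. It vanishes at $\tau=0$. Let $O$ be the component of
the open set $\{\mu<\delta\}$ which contains $\{\tau=0\}$. If $O$ meets
$\{\tau=1\}$, we lift a path in $O$ and are done. Suppose it does not.
Then
\[
K_0=\{\mu=0\}\cap O\quad\text{and}\quad
K_1=(\{\mu=0\}\setminus O)\cup\{\tau=1\}
\]
are disjoint compact sets. Take a smooth function equal to $0$ on $K_0$
and $1$ on $K_1$, and let $\Sigma$ be a regular level set between these
values. Then $\Sigma$ is a closed two-sided hypersurface on which $\mu>0$.
It is homologous mod $2$ to $\{\tau=0\}$, so the projection
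$p:\Sigma\to\R P^{n-1}$ has degree one mod $2$.

Let $\tilde\Sigma\subset[0,1]\times S^{n-1}$ be the preimage of $\Sigma$.
For $(\tau,v)\in\tilde\Sigma$ and $0\le r\le1$, define
\[
\Phi(\tau,v,r)=\Psi_\tau(v,\pi r)\exp\Big(\frac r2\,\zeta(g(\tau,v))\Big).
\]
Then $\Phi(\tau,v,0)=1$. With $\zeta=\zeta(g(\tau,v))$, equation
(\ref{zeta}) gives
\begin{equation}\label{odd}
\Phi(\tau,-v,1)=\Psi_\tau(-v)\exp(-\zeta/2)
=-\Psi_\tau(v)\exp(\zeta/2)=-\Phi(\tau,v,1).
\end{equation}
Let $Q$ be obtained from $\tilde\Sigma\times[0,1]$ by collapsing $r=0$ to
a point and identifying $v$ with $-v$ at $r=1$. This is the Thom space of
$p^*l$, where $l$ is the tautological line bundle of $\R P^{n-1}$. By
(\ref{odd}), $\Phi$ induces a map $Q\to SO(N)$, which we also call $\Phi$.

We use cohomology with $\Z/2$ coefficients. Let $x_i\in H^i(SO(N))$ be the
cohomology suspension of the Stiefel--Whitney class $w_{i+1}$. Then
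$x_i=0$ for $i\ge N$, the class $x_1$ defines the spin double cover, and
Wu's formula gives
\[
Sq^jx_i=\binom ij x_{i+j}.
\]
Write $\Phi^*x_i=Uz_i$, where $U$ is the Thom class and
$z_i\in H^{i-1}(\Sigma)$. By (\ref{odd}), each fiber circle of $Q$ is
mapped to a noncontractible loop, so $z_1=1$.

The Gysin map $p_!:H^*(\Sigma)\to H^*(\R P^{n-1})$ is linear over
$H^*(\R P^{n-1})$, and $p_!1=1$. It commutes with the Steenrod squares,
because $T\Sigma$ and $p^*T\R P^{n-1}$ are stably isomorphic. The Thom
space of $l$ is $\R P^n$, and $Sq\,U=U(1+w_1(l))$. Therefore
$Uz\mapsto Up_!z$ is a homomorphism
$\tilde H^*(Q)\to\tilde H^*(\R P^n)$ commuting with the squares. Write the
image of $\Phi^*x_i$ as $\epsilon_ia^i$ for $1\le i\le n$, where $a$
generates $H^1(\R P^n)$. Since $Sq^ja^i=\binom ija^{i+j}$, we obtain
\[
\epsilon_1=1,\qquad \epsilon_i=\epsilon_{i+j}\quad\text{if }
\binom ij\text{ is odd and } i+j\le n .
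\]

We claim that $\epsilon_i=1$ for all $i\le n-1$. Taking $j=i$ shows that
$\epsilon_i=1$ for every power of two $i\le n$. If $i+1$ is a power of
two, then $\epsilon_i=\epsilon_{i+1}=1$ by the case $j=1$. Otherwise let
$j$ be the least power of two missing from the binary expansion of $i$.
Then $j<i$ and $\binom{i-j}{j}$ is odd, so $\epsilon_i=\epsilon_{i-j}$. The
claim follows by induction. But $N\le n-1$ and $x_N=0$, so
$\epsilon_N=0$. This is a contradiction.
\end{proof}

\section{Extending the map over three-balls}
In this section, we assume $n\ge3$ and $m\ge2$, and we extend $f$ over the
three-balls bounded by a family of round two-spheres. For a continuous map
$u:S^2\to S^m$ and $z$ in the open unit ball $B^3$, let
\[
\hat u(z)=\frac1{4\pi}\int_{S^2}u(x)
\Big(\frac{1-|z|^2}{|x-z|^2}\Big)^2dx\ \in\R^{m+1}.
\]
This is the mean of $u\circ\phi$ for any M\"obius transformation $\phi$ of
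the ball with $\phi(0)=z$. Hence $\widehat{u\circ\phi}=\hat u\circ\phi$,
and $\hat u$ extends continuously by $u$ to the boundary.

\begin{lem}\label{hersch}
There is $\delta_0\in(0,\frac12)$, depending on $m$, with the following
property. If $u$ is smooth, $E(u)\le4\pi+\delta_0$ and $|y|\le\delta_0$,
then $\hat u$ takes the value $y$ at most once, and $d\hat u$ is injective
where it does.
\end{lem}

\begin{proof}.
Suppose $E(u_i)\le4\pi+o(1)$ and $\hat u_i(0)\to0$. The eigenvalues of
$S^2$ are $0,2,6,\dots$, and $\int|du_i|^2-2\int|u_i|^2\le o(1)$. Thus all
of $u_i$ except its linear part tends to zero in $W^{1,2}$. A subsequence
therefore converges in $W^{1,2}$ to a linear map $J$. Since $|J|=1$ on
$S^2$, $J$ is an isometric embedding.

If the lemma fails, then after M\"obius transformations there is such a
sequence for which either $d\hat u_i(0)$ is not injective, or
$\hat u_i(z_i)=\hat u_i(0)$ with $z_i\ne0$. We have $\hat u_i\to\hat J$ in
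$C^1_{loc}(B^3)$. By symmetry $\hat J(z)=\kappa(|z|)Jz$. The kernel is
increasing in $\langle x,z\rangle$, so $\kappa>0$, and $\kappa(0)=4/3$.
This excludes the first alternative and forces $|z_i|\to1$.

Let $\phi_i$ be the hyperbolic translation along a diameter with
$\phi_i(0)=z_i$. By the first paragraph, a subsequence of
$u_i\circ\phi_i$ also converges in $W^{1,2}$ to an isometric embedding. Its
energy on the hemisphere centered at $z_i/|z_i|$ is thus $2\pi+o(1)$. But
$\phi_i$ maps this hemisphere to a cap whose radius tends to zero. This
contradicts the convergence of $u_i$ in $W^{1,2}$.
\end{proof}

Let $Y$ be the Grassmannian of two-planes $\Pi$ in $\R^n=o^\perp$. We write
$\Pi^\perp$ for the complement in $\R^n$ and put $P=\R o\oplus\Pi$. The same
letters denote the corresponding bundles over $Y$. Let $T$ be the closed
unit disc bundle of $\Pi^\perp$, and let
\[
\X=\{(\Pi,v,z):(\Pi,v)\in T,\ z\in P,\ |z|\le1\},\qquad
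\rho(\Pi,v,z)=v+\sqrt{1-|v|^2}\,z .
\]
Then $\X$ is a bundle of $(n+1)$-balls over $Y$. The map $\rho$ sends
$\partial\X$ to $S^n$, with degree $\pm1$ on each fiber.

\begin{pro}\label{ext}
If $D(f)<2$, there is a continuous map $F:\X\to\R^{m+1}$, smooth in the
interior and having $0$ as a regular value, with the following properties.

(i) $F$ has no zero on $\partial\X$, and $F|_{\partial\X}$ is homotopic to
$f\circ\rho$ in $\R^{m+1}\setminus\{0\}$.

(ii) For each $(\Pi,v)\in T$, the map $z\mapsto F(\Pi,v,z)$ has at most one
zero, and its differential $d_zF:P\to\R^{m+1}$ is injective there.
\end{pro}

\begin{proof}.
For $(\Pi,v)\in T$, consider the map $u=f\circ\rho(\Pi,v,\cdot)$ on the unit
sphere $S(P)$. It has area at most $4\pi D(f)<8\pi$, and it is constant if
$|v|=1$. Let $g_0$ be the round metric of $S(P)$, and let
$h_t=t\,u^*g_{S^m}+\epsilon g_0$ for $0\le t\le1$. Fix $\epsilon>0$ so small
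that $h_1$ has area less than $8\pi$ for all $(\Pi,v)$.

The normalized uniformizing map of a metric on $S^2$ depends continuously
on the metric in the $C^\infty$ topology \cite{ee}. Hence the orientation
preserving conformal diffeomorphisms $(S(P),g_0)\to(S(P),h_t)$ form a fiber
bundle over $T\times[0,1]$. The identity is a section over $t=0$, and by
homotopy lifting it extends to a section $\psi_t$. The maps $u\circ\psi_t$
deform the family $u$ to $u\circ\psi_1$. Since $|du|^2_{h_1}\le2$,
conformal invariance gives
\[
E(u\circ\psi_1)\le\mathrm{Area}(h_1)<8\pi .
\]

Written in all orthonormal frames of $P$, the maps $u\circ\psi_1$ form a
compact subset of $\mathcal H$. The homotopy of Proposition \ref{lamm} is
equivariant, so it deforms our family continuously to one with
$E\le4\pi+\delta_0/2$. So far the maps with $|v|=1$ have not moved. Using a
partition of unity on $T$, we approximate the family in $W^{2,2}$ by one
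that is smooth in all variables and satisfies $E\le4\pi+\delta_0$. Call the
final family $u$ again.

The fiberwise extension $\hat u$ is a map $\X\to\R^{m+1}$. During all these
deformations, $|\hat u|>1/2$ on $\partial\X$, because $\hat u=u$ for $|z|=1$
and $u$ is nearly constant for $|v|=1$. At the start $\hat u=f\circ\rho$ on
$\partial\X$. Choose a regular value $y$ of $\hat u$ with $|y|\le\delta_0$,
and put $F=\hat u-y$. Then (i) holds, and (ii) follows from Lemma
\ref{hersch}.
\end{proof}

\section{Null-homotopy and degree}
In this section, we prove Theorem A and the first assertion of Theorem B.

\medskip
\begin{proof}{\,\,\it of Theorem A}.
If $m=2$, or if $m\le5$ and $n\ge m+2$, the right hand side of (\ref{ttw})
is at least $2$ and the result is contained in \cite{ttw}. Two cases remain.

\medskip\noindent{\it Case 1: $m\ge6$ and $n\ge m+2$.}
Choose $\delta>0$ with $2\pi D(f)+2\delta<4\pi$. Take
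$(\tau_\sigma,v_\sigma)$ from Proposition \ref{bu}, and put
$g_\sigma=g(\tau_\sigma,v_\sigma)$. Let $w\mapsto w_\sigma$ be a continuous
family of isometries from $S^{n-2}$ onto the equator of $S^{n-1}$
orthogonal to $v_\sigma$. For $0\le s\le1$, set
\[
b=b(w,\sigma,s)=\cos(\pi s)\,v_\sigma+\sin(\pi s)\,w_\sigma,\qquad
\gamma_{w,\sigma}(s)=\Psi_{\tau_\sigma}(v_\sigma)^{-1}\Psi_{\tau_\sigma}(b).
\]
The path $\gamma_{w,\sigma}$ runs from $1$ to $g_\sigma$, and by (\ref{lip})
its length is at most $2\pi D(f)$. By (\ref{ends}), $\gamma_{w,0}\equiv1$
and $\gamma_{w,1}(s)e=e$.

We first prolong these paths so that their endpoints fix a vector. The
regular elements of $G$ are dense in the stabilizer $Spin(N-1)$ of $e$, and
the nonregular elements of $G$ have codimension three. So we can approximate
$g_\sigma$ by a path of regular elements
$\tilde g_\sigma=h_\sigma\exp(\theta^\sigma)h_\sigma^{-1}$ with
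$\tilde g_1e=e$ and $\mu(\tilde g_\sigma)<\delta$. We join $g_\sigma$ to
$\tilde g_\sigma$ by the short geodesic. We may assume that it has length
less than $\delta$, and for $\sigma=1$ it lies in the stabilizer of $e$. Put
$e_\sigma=h_\sigma h_1^{-1}e$.

If $N$ is odd, the fixed space of $\exp\theta^1$ is the last coordinate
axis, so this axis contains $h_1^{-1}e$. Thus $g'_\sigma=\tilde g_\sigma$
fixes $e_\sigma$, and $\ell(g'_\sigma)>4\pi-\delta$ by Lemma \ref{ell}.

If $N$ is even, then $\exp\theta^1$ can fix $h_1^{-1}e$ only if
$\theta^1_k=0$ and $h_1^{-1}e$ lies in the last coordinate plane. We continue
from $\tilde g_\sigma$ by moving $\theta_k^\sigma$ linearly to $0$, and call
the endpoint $g'_\sigma$. It fixes $e_\sigma$. The extra piece is constant
for $\sigma=1$ and has length $|\theta^\sigma_k|\le\theta_3^\sigma$. Since
$k\ge4$, Lemma \ref{ell} gives
$\ell(g'_\sigma)>4\pi-\delta+\theta_3^\sigma$.

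In both cases, let $\beta_{w,\sigma}$ be $\gamma_{w,\sigma}$ followed by the
added pieces. We parametrize it smoothly on $[0,1]$, with one fixed
reparametrization that is constant near the ends of each piece. Then
\begin{equation}\label{short}
L(\beta_{w,\sigma})<\ell(g'_\sigma),\qquad g'_\sigma e_\sigma=e_\sigma .
\end{equation}
Moreover, $\beta_{w,0}$ is independent of $w$, and $\beta_{w,1}(s)e_1=e_1$.

Let $X$ be obtained from $S^{n-2}\times[0,1]^2$ by collapsing the copy of
$S^{n-2}$ over each boundary point of the square. This is the join
$S^{n-2}*S^1=S^n$. A map of $(w,\sigma,s)$ is defined on $X$ when it is
independent of $w$ over the boundary of the square.

Let $(\tau(\sigma),r(\sigma))$ be any path in $[0,1]^2$ from the set
$\{\tau r=0\}$ to the point $(1,1)$. By (\ref{ends}), the map
$\Psi_{\tau(\sigma)}(b,\pi r(\sigma))\,e$ is defined on $X$. All such paths
are homotopic, so all these maps are. The path $(1,\sigma)$ gives
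$f(c(b,\pi\sigma))$, which is $f$ composed with a map $X\to S^n$ of degree
$\pm1$. The path $(\tau_\sigma,1)$ gives $\Psi_{\tau_\sigma}(b)\,e$. We deform
the latter map in three steps.

First, we replace $e$ by $e_{1-t+t\sigma}$ and let $t$ run from $0$ to $1$.
Second, we multiply on the left by a homotopy from the constant path $1$ to
the path $\sigma\mapsto\Psi_{\tau_\sigma}(v_\sigma)^{-1}$. Third, we
gradually attach the added pieces, which are independent of $w$, and
reparametrize. All the intermediate maps are defined on $X$, and we arrive
at $\beta_{w,\sigma}(s)e_\sigma$.

Now run the heat flow, and let
$H_t(w,\sigma,s)=\beta_{w,\sigma}(s,t)e_\sigma$. For $s=0,1$ this equals
$e_\sigma$. For $\sigma=0$ it is independent of $w$ by uniqueness, and for
$\sigma=1$ it equals $e_1$ by Proposition \ref{heat}. So $H_t$ is defined on
$X$. By (\ref{short}) and Proposition \ref{heat}, $H_t$ converges uniformly
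to the map $(w,\sigma,s)\mapsto e_\sigma$, which factors through an interval.
Hence $f$ is homotopically trivial.

\medskip\noindent{\it Case 2: $m\ge3$ and $n=m+1$.}
Take $F$ from Proposition \ref{ext}, and let $W=F^{-1}(0)$. By (ii), the
vector $\nu=d_zF(o)$ is nowhere zero on $W$. We claim that
$\nu:W\to\R^{m+1}\setminus\{0\}$ is homotopic to a constant. The maps
$d_zF(o-tz)$ join $\nu$ to $d_zF(o-z)$. The maps
\[
t^{-1}F(\Pi,v,z+t(o-z)),\qquad 0<t\le1,
\]
join this to $F(\Pi,v,o)$, and they do not vanish because $z$ is the only
zero. By (i), $F(\Pi,v,o)$ is homotopic to $f(\rho(\Pi,v,o))$. Shrinking $v$
to $0$ gives the constant $f(o)$, and the claim follows.

Thus the bundle $\R^{m+1}/\R\nu$ over $W$ is trivial of rank $m$, and $d_zF$
embeds $\Pi$ in it. Composing with a projection $\R^m\to\R^{m-1}$, whose
kernel is only one-dimensional, gives a nowhere zero section over $W$ of
\[
\mathcal E=\mathrm{Hom}(\Pi,\R^{m-1}).
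\]
Extend it to a section $s$ over $\X$. Then $(F,s)$ is a nowhere zero section
of $\R^{m+1}\oplus\mathcal E$.

We compute an obstruction to the existence of such a section. Since
$TY=\mathrm{Hom}(\Pi,\Pi^\perp)$ and $n=m+1$,
\[
TY\oplus(\Pi\otimes\Pi)\cong\mathcal E\oplus\Pi\oplus\Pi .
\]
By the splitting principle $w(\Pi\otimes\Pi)=1+w_1(\Pi)^2$, while
$w(\Pi\oplus\Pi)=1+w_1(\Pi)^2+w_2(\Pi)^2$. Therefore the stable bundle
$TY-\mathcal E$ has $w_1=w_2=0$, and we fix a spin structure on it.

The rank of $\R^{m+1}\oplus\mathcal E$ is $\dim\X-1$. A transverse section
without zeros on $\partial\X$ thus vanishes on a closed one-manifold $Z$, and
\[
TZ\oplus\R^{m+1}\oplus\mathcal E\cong TY\oplus\R^{n+1}.
\]
This gives $Z$ a spin structure. The class $[Z]\in\Omega_1^{Spin}=\Z/2$
depends only on the homotopy class of the boundary values among nowhere zero
sections. For $(F,s)$ it is zero.

Fix an orthogonal projection $\R^n\to\R^{m-1}$, with kernel $\Pi_0\in Y$. Its
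restrictions to the planes $\Pi$ form a section $s_0$ of $\mathcal E$ with a
single transverse zero at $\Pi_0$. By (i), the boundary values of $(F,s)$ are
homotopic to those of $(F_0,s_0)$, where $F_0$ is a generic extension of
$f\circ\rho$. The zero set of $(F_0,s_0)$ is the zero set of $F_0$ in the
ball over $\Pi_0$, and its spin structure comes from its natural framing.
This framed manifold represents the stable class of $f$, up to sign, under
the Pontryagin--Thom construction. The homomorphisms
$\pi_{m+1}(S^m)\to\pi_1^s\to\Omega_1^{Spin}$ are isomorphisms for $m\ge3$.
Hence $f$ is homotopically trivial.
\end{proof}

\begin{proof}{\,\,\it of the degree bound in Theorem B}.
For $n=2$, comparing areas gives $|\deg f|\le D(f)<2$. Let $n=m\ge4$ be even.
We pull $T$, $\X$ and $F$ back to the Grassmannian $\tilde Y$ of oriented
two-planes in $\R^n$. This is the complex quadric in $\mathbb{C}P^{n-1}$, of
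real dimension $2(n-2)$, and $T$ is an oriented manifold of dimension
$3(n-2)$.

The set $W=F^{-1}(0)$ is a closed oriented manifold of dimension $2(n-2)$. By
(i), its projection to $\tilde Y$ has degree $d=\pm\deg f$. By (ii), the
projection $\X\to T$ embeds $W$ in the interior of $T$, with normal bundle
\[
\mathcal N\cong\R^{n+1}/d_zF(P).
\]
Thus $\mathcal N$ is stably isomorphic to the pull-back of $\Pi^\perp$. Both
bundles are oriented of even rank $n-2$, so the squares of their Euler
classes are Pontryagin classes. It follows that $\chi(\mathcal N)^2$ is the
pull-back of $\chi(\Pi^\perp)^2$, where $\chi$ denotes the rational Euler
class.

The triple self-intersection number of the zero section of $T$ is
$I=\int_{\tilde Y}\chi(\Pi^\perp)^2$. Since $[W]=d\,[\tilde Y]$ in the homology
of $T$, that of $W$ is $d^3I$. On the other hand it equals
$\int_W\chi(\mathcal N)^2=dI$. Finally, the total Pontryagin class of
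$\Pi^\perp$ is $(1+\chi(\Pi)^2)^{-1}$, and $\pm\chi(\Pi)$ is the hyperplane
class of the quadric. Hence $I=\pm\int_{\tilde Y}\chi(\Pi)^{n-2}=\pm2$. We
conclude that $d^3=d$.
\end{proof}

\section{Examples}
In this section, we complete the proof of Theorem B and prove Theorem C.

\begin{lem}\label{susp}
Let $u:S^p\to S^q$ be smooth, $j\ge1$ and $\epsilon>0$. The $j$-fold
suspension of $u$ is homotopic to a smooth map whose singular values are
those of $u$, multiplied by a factor at most $1$, together with $j$ numbers
at most $1+\epsilon$.
\end{lem}

\begin{proof}.
Choose a smooth $\phi:[0,\frac\pi2]\to[0,\frac\pi2]$ with $\phi(r)=r$ near
$0$, $\phi=\frac\pi2$ near $\frac\pi2$, $\phi(r)\ge r$ and
$0\le\phi'\le1+\epsilon$. For $x\in S^p$ and $w\in S^{j-1}$, send
$((\cos r)x,(\sin r)w)$ to $((\cos\phi)u(x),(\sin\phi)w)$. The factor is
$\cos\phi/\cos r$. The other singular values are $\phi'$ and $j-1$ copies of
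$\sin\phi/\sin r$.
\end{proof}

Applied to the double cover of $S^1$, the lemma gives maps $S^n\to S^n$ of
degree two with $D\le2(1+\epsilon)$ for small $\epsilon$. This completes the
proof of Theorem B.

\medskip
\begin{proof}{\,\,\it of Theorem C}.
We first take $m=3$. Let $h:S^3\subset\mathbb C^2\to S^2$ be the Hopf map. Let
$e_3$ be the unit field along its fibers, and $e_1,e_2$ a local orthonormal
horizontal frame. Then $dh$ doubles horizontal lengths. Denote by $\nabla^H$
the horizontal gradient, and put
$\Delta^H=\mathrm{div}\,\nabla^H=\Delta-e_3^2$.

The function $\psi=\mathrm{Re}\,z_1^2$ satisfies $\Delta^H\psi=-4\psi$, so
$\int|\nabla^H\psi|^2=4\int\psi^2$. Hence the polynomial
\[
q=-\frac79\psi^2+\frac16|\nabla^H\psi|^2
\]
has negative mean $-c_0$. The operator $\Delta^H$ is symmetric and preserves
the spaces of spherical harmonics. Its kernel consists of the constants,
since $e_1$, $e_2$ and $[e_1,e_2]$ span the tangent space. Thus there is a
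polynomial $\eta$ with $q+\Delta^H\eta=-c_0$.

Write the points of $S^4$ as $((\cos\theta)x,\sin\theta)$ with
$|\theta|\le\frac\pi2$. Choose a smooth odd function $\phi_0$ with
$\phi_0=\sqrt3\,\theta$ near $0$, $\phi_0=\frac\pi2$ near $\frac\pi2$,
$0\le\phi_0'\le\sqrt3$, and $\phi_0>\theta$ on $(0,\frac\pi2)$. Let
$\alpha(\theta)$ be a cutoff function equal to $1$ near $0$ and supported
where $\phi_0=\sqrt3\,\theta$. Define
\[
\phi=\phi_0+\epsilon\alpha\psi,\qquad
V=\alpha\,\nabla^H\Big(-\frac{\epsilon\theta}{\sqrt3}\psi+\epsilon^2\eta\Big),
\]
\[
f_\epsilon=\big((\cos\phi)\,h(\exp_xV),\ \sin\phi\big).
\]
These maps are smooth and homotopic to the suspension of $h$. The singular
values of $df_0$ are $2\cos\phi_0/\cos\theta$ (twice), $\phi_0'$ and $0$. So
$f_0$ has $\lambda_1\le2$ everywhere and $\lambda_1\lambda_2<4$ away from
$\theta=0$.

We expand near $\theta=0$, with $r=|\theta|+\epsilon$. There $V$ and its
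derivatives in $x$ are $O(r^2)$. In the domain we use the unit vectors along
$(e_1,e_2)$, $e_3$ and $\partial_\theta$. In the target we use an orthonormal
frame of $TS^2$ within $O(r^2)$ of $\frac12dh(e_1),\frac12dh(e_2)$, and
$\partial_\phi$. Then
\[
df_\epsilon=\begin{pmatrix}B&O(r^2)&b\\
\epsilon(\nabla^H\psi)^T+O(r^3)&O(r)&\sqrt3\end{pmatrix},
\]
where
\[
B=2\,\mathrm{Id}+O(r^2),\qquad b=-\frac{2\epsilon}{\sqrt3}\nabla^H\psi+O(r^3).
\]
The Lie derivative along $V$ of the pulled back area form of $S^2$ gives
\[
\det B=4\,\frac{\cos^2\phi}{\cos^2\theta}\,(1+\mathrm{div}\,V)+O(r^3).
\]

In $df_\epsilon\,df_\epsilon^T$, the terms of order $r$ in the off-diagonal
block cancel, and this block is $O(r^3)$. The diagonal blocks are
$BB^T+bb^T+O(r^4)$ and $3+O(r^2)$. So the two largest eigenvalues come from
the first block, and
$\lambda_1\lambda_2=(1+\frac18|b|^2)\det B+O(r^3)$. Since
$\mathrm{div}\,V=\frac{4}{\sqrt3}\epsilon\theta\psi+\epsilon^2\Delta^H\eta$,
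we obtain
\[
\begin{split}
\frac{\lambda_1\lambda_2}{4}-1
&=\theta^2-(\sqrt3\,\theta+\epsilon\psi)^2+\mathrm{div}\,V
+\frac{\epsilon^2}{6}|\nabla^H\psi|^2+O(r^3)\\
&=-2\theta^2-\frac{2}{\sqrt3}\epsilon\theta\psi
+\epsilon^2\Big(-\psi^2+\frac16|\nabla^H\psi|^2+\Delta^H\eta\Big)+O(r^3)\\
&\le-\frac12\theta^2-c_0\epsilon^2+O(r^3).
\end{split}
\]
In the last step we used
$\frac2{\sqrt3}|\epsilon\theta\psi|\le\frac32\theta^2+\frac29\epsilon^2\psi^2$.

Hence there is $\theta_0>0$ such that $\lambda_1\lambda_2<4$ for
$|\theta|\le\theta_0$ and $0<\epsilon\le\theta_0$. On $|\theta|\ge\theta_0$ the
same inequality holds for small $\epsilon$ by continuity. Thus
$D(f_\epsilon)<4$ for small $\epsilon>0$, and we may also assume that
$f_\epsilon$ has $\lambda_1<3$.

For $m>3$, apply Lemma \ref{susp} to $f_\epsilon$, with the additional singular
values less than $4/3$. The resulting map has $D<4$. It is homotopic to an
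iterated suspension of the Hopf map, and is therefore homotopically
nontrivial.
\end{proof}

\end{document}
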